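\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\oM}{\overline{M}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
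\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Intersection theory of $\oM(3,8)$]{Intersection theory of the stable pair compactification of the moduli space of eight lines in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Chow rings of the stable pair compactification $\oM(3,8)$ of the moduli space of eight lines in $\bP^2$ and of its resolutions. If a toric resolution is an isomorphism over the M\"obius--Kantor points, then its Chow ring is generated by the boundary divisors, subject only to Keel's linear and multiplicative relations, and equals its integral cohomology ring. For an arbitrary toric resolution, Keel's presentation gives the subring fixed by complex conjugation, and the missing classes are counted by local $h$-polynomials. This extends Schock's theorems on six and seven lines to the last case in which the stable pair compactification is log canonical. For nine or more hyperplanes, with rank and corank at least three, we show that the presentation fails on every tropical compactification.
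\end{abstract}

\maketitle

\section{Introduction}

The moduli space $M(r,n)$ of $n$ hyperplanes in general position in $\bP^{r-1}$ has a compactification by stable pairs \cite{HKT}, whose main component is Kapranov's Chow quotient of the Grassmannian \cite{Kap}. We write $\oM(r,n)$ for the normalization of this component. Thus $\oM(2,n)=\oM_{0,n}$, and there is a duality $\oM(r,n)\cong\oM(n-r,n)$.

Schock proved that Keel's presentation of $A^*(\oM_{0,n})$ carries over to the small resolutions of $\oM(3,6)$ \cite{Sch1}. His later work covers all tropical compactifications of $M(3,6)$ and $M(3,7)$ \cite{Sch2,Sch3}. In this paper we treat eight lines, and we show that the presentation goes no further. Varieties are complex unless another field is named, and Chow groups have integer coefficients.

\subsection{Summary of results}

\subsubsection{Intersection theory of resolutions}

A unimodular fan $\Sigma$ supported on the tropicalization of $M(r,n)$ determines a compactification $\wM_\Sigma$, with a boundary divisor $D_\rho$ for each ray $\rho$. Let $R(\Sigma)$ be the quotient of $\bZ[D_\rho]$ by the following relations.
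\begin{enumerate}
\item (Linear relations) The divisor of every cross-ratio is zero. On a resolution of $\oM(r,n)$ these are the relations $f^*(0)=f^*(1)=f^*(\infty)$, for $f$ a composition of forgetful and restriction maps to $\oM_{0,4}$.
\item (Multiplicative relations) $\prod D_{\rho_i}=0$ whenever $\bigcap D_{\rho_i}=\emptyset$.
\end{enumerate}
We say that \emph{Keel's presentation holds} for $\Sigma$ if $\wM_\Sigma$ is smooth and $R(\Sigma)\to A^*(\wM_\Sigma)$ is an isomorphism.

The tropicalization of $M(3,8)$ contains $840$ distinguished unimodular cones, one for each labeling of the M\"obius--Kantor configuration. In Section \ref{sec:res} we prove that Keel's presentation holds for every $\Sigma$ which does not subdivide them. Such fans exist, and give resolutions of $\oM(3,8)$. More generally, for every $\Sigma$ we have $A^*(\wM_\Sigma)\cong H^*(\wM_\Sigma,\bZ)$, the ring $R(\Sigma)$ is the subring fixed by complex conjugation, and the ranks of the quotient are given by the local $h$-polynomials of the $840$ subdivided cones (Theorem \ref{thm:main}).

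\subsubsection{Intersection theory of $\oM(3,8)$}

In Section \ref{sec:sing} we determine the Chow groups of the singular variety $\oM(3,8)$, and identify its operational Chow ring with an explicit subring of $R(\Sigma)$ (Theorem \ref{thm:sing}).

\subsubsection{The range of Keel's presentation}

Let $3\le r\le n-3$. In Section \ref{sec:nine} we show that for $n\ge 9$ Keel's presentation holds for no fan (Theorem \ref{thm:nine}). It follows that $\oM(r,n)$ has a toric resolution with Keel's presentation exactly when
\[
(r,n)\in\{(3,6),(3,7),(4,7),(3,8),(5,8)\}
\]
(Corollary \ref{cor:range}). If one allows tropical compactifications unrelated to $\oM(r,n)$, a single pair remains undecided, namely $(4,8)$.

\subsubsection{Deletion construction}

The positive results rest on a construction of $M(3,8)$ from $M_{0,7}\times M_{0,7}$ by deleting divisors, in a way that controls every boundary stratum (Theorem \ref{thm:good}). It also shows that $H^i(M(3,8),\bZ)$ is torsion-free and pure of type $(i,i)$ (Corollary \ref{cor:pure}). Purity was stated for seven lines in \cite{Ber}, and is recorded as unknown for eight in \cite{KL}.

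\subsection{Moduli of stable hyperplane arrangements}

\subsubsection{Birational geometry}

Keel and Tevelev proved that $\oM(3,n)$ for $n\ge9$, and $\oM(4,n)$ for $n\ge 8$, are not log canonical \cite[Theorem 1.5]{KT}. They conjectured that $\oM(3,n)$ is the log canonical compactification for $n=6,7,8$. These cases were proved by Luxton \cite{Lux}, Corey \cite{Cor}, and Corey and Luber \cite{CL}, respectively.

\subsubsection{Intersection theory}

Keel \cite{Keel} and Schock \cite{Sch1} obtained their presentations from explicit sequences of blowups. Building on the work of Amini and Piquerez on tropical fans \cite{AP}, Schock then introduced \emph{quasilinear} varieties, whose tropical compactifications have the same Chow ring as the ambient toric variety \cite{Sch2}. He proved that $M(3,6)$ is quasilinear, and in \cite[Chapter 7]{Sch3} that $M(3,7)$ is. A first version of \cite{Sch2} asserted the same for $M(3,8)$. Corey and Luber disproved this by finding a disconnected boundary stratum \cite{CL}. As far as we know, the Chow ring has not been determined since.

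\subsection{Moduli of eight lines in the plane}

The disconnected strata come from the two conjugate realizations of the M\"obius--Kantor configuration. Over $\bR$, these form a single closed point. We show that a version of quasilinearity holds for $M(3,8)$ over $\bR$, compute the Chow ring there, and then compare with $\bC$.

Several of our tools are borrowed. Lemma \ref{lem:del} is a form, over nonclosed fields, of Schock's criterion for quasilinearity. The computation of Chow groups from a stratification follows \cite{Tot,Sch2}, and the coordinates in Section \ref{sec:setup} are those used for six lines in \cite{Sch1}. Our own arguments use no computer. Theorem \ref{thm:main}(2) and its consequences, and Theorem \ref{thm:sing}, also use Theorem \ref{thm:CL}, whose published proof is computer-assisted.

\section{Boundary and resolutions}

\subsection{Tropical compactifications}\label{sec:trop}

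Let $k$ be a field of characteristic zero, and let $T$ be a split torus with character lattice $\Lambda$ and dual lattice $N$. For a closed subscheme $Y\subset T$ and $w\in N$, the \emph{initial degeneration} $\init_wY$ is the special fiber of the closure of $t^{-w}Y$ in $T\times\Spec k[t]_{(t)}$. It commutes with field extension and is unchanged when $w$ is multiplied by a positive integer. Over $\bC$, its points are the leading coefficients of the Puiseux points of $Y$ of valuation $w$ \cite[Section 3.2]{MS}.

Let $Y$ be a variety of dimension $d$, and let $\Sigma$ be a fan supported on $\trop Y$. Write $\oY$ for the closure of $Y$ in the toric variety $X(\Sigma)$. For $\tau\in\Sigma$, let $Y_\tau$ be the intersection of $\oY$ with the orbit $O(\tau)=T/T_\tau$, and let $\oY_\tau$ be its closure. We use two standard facts.
\begin{enumerate}
\item[(T1)] $\oY$ is complete, and $Y_\tau$ is nonempty of pure dimension $d-\dim\tau$ \cite[Proposition 6.4.7]{MS}.
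\item[(T2)] Suppose $Y$ is \emph{sch\"on}, that is, all $\init_wY$ are smooth. Then the multiplication map $T\times\oY\to X(\Sigma)$ is smooth and surjective. For $w$ in the relative interior of $\tau$, the scheme $\init_wY$ is the preimage of $Y_\tau$ in $T$, so $\init_wY\cong Y_\tau\times T_\tau$ \cite[Section 3]{HK}, \cite[Theorem 1.5]{LQ}.
\end{enumerate}
In the situation of (T2), each $\oY_\tau$ is normal. If moreover $\Sigma$ is unimodular, then each $\oY_\tau$ is smooth and the boundary has simple normal crossings.

\subsubsection{The Pl\"ucker torus}

We view $M(r,n)$ as a space of points in the dual projective space. It is a closed subvariety of the torus whose characters are the monomials in the Pl\"ucker coordinates $p_I$ having degree zero in each of the $n$ points. Up to constants, these are all the units on $M(r,n)$. Let $e_I\in N$ be the functional recording the exponent of $p_I$.

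The lattice $\Lambda$ is generated by the cross-ratios $p_{Sac}p_{Sbd}/p_{Sad}p_{Sbc}$. Indeed, suppose a function $w$ from $r$-subsets to an abelian group kills these. Then $w(Ja)-w(Jb)$ is independent of $J$, so $w(I)=c+\sum_{i\in I}c_i$ for suitable $c,c_i$, and $w$ kills $\Lambda$. Together with (T1), this identifies $R(\Sigma)$ with the usual presentation of the Chow ring $A^*(X(\Sigma))$ \cite{Bri}. Here $D_\rho$ is the pullback to $\wM_\Sigma$ of the toric divisor of $\rho$.

\subsection{The M\"obius--Kantor cones}\label{sec:MK}

The M\"obius--Kantor configuration has point set $\bF_3^2\setminus 0$. Its \emph{lines} are the eight affine lines missing $0$, and its \emph{diagonals} are the four pairs $\{a,-a\}$. Its automorphism group is $GL_2(\bF_3)$, so it has $8!/48=840$ labelings. Fix one.

Let $M^+\supset M(3,8)$ be the smooth variety of configurations in which no triple is collinear, except possibly the lines. For each line $L$, choose a cross-ratio $z_L$ whose numerator contains $p_L$ and whose other three factors are not indexed by lines. Then $\Lambda=\Lambda^+\oplus\bigoplus_L\bZ z_L$, where $\Lambda^+$ consists of the characters involving no $p_L$. Correspondingly $T=T^+\times\Gm^8$, and the cone $\sigma$ spanned by the eight $e_L$ is unimodular. We call $\sigma$ a \emph{M\"obius--Kantor cone}.

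We recall the classical description of the common zeros of the $z_L$. Identify $\bF_3^2\setminus0=\bF_9^*$ with $\bZ/8$, so that the lines are $\{i,i+1,i+3\}$. Take $v_0,v_1,v_2$ to be the standard basis and $v_5=(1,1,1)$. Seven of the equations give
\[
v_3=(1,1,0),\quad v_4=(0,1,\zeta),\quad v_6=(\zeta-1,\zeta,\zeta),\quad v_7=(1,0,1-\zeta),
\]
and the eighth becomes $\zeta^2-\zeta+1=0$. Here $\zeta$ is, up to sign, a character in $\Lambda^+$. Thus there are two conjugate solutions $P,\overline P\in M^+$, and the $z_L$ are local coordinates at each. In both, the four diagonals pass through $(\zeta,1,\zeta)$, which is not one of the eight points.

A Puiseux point of $M(3,8)$ has valuation in the interior of $\sigma$ exactly when it specializes to $P$ or $\overline P$. For $w$ in this interior we therefore have
\begin{equation}\label{eq:MK}
\init_wM(3,8)=\{P,\overline P\}\times\Gm^8\subset T^+\times\Gm^8 .
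\end{equation}

\begin{theorem}[Corey--Luber {\cite[Theorems 1.1 and 1.3--1.5]{CL}}]\label{thm:CL}
The variety $M(3,8)$ is sch\"on, and $\oM(3,8)$ is its closure in $X(\cS)$, where $\cS$ is a subfan of the secondary fan of the hypersimplex supported on $\trop M(3,8)$. The M\"obius--Kantor cones belong to $\cS$. A nonempty $\init_wM(3,8)$ is irreducible unless $w$ is in the interior of one of them.
\end{theorem}

The fan $\cS$ was computed in \cite{BBRS}. In \cite{CL} the exceptional cone is described as the one whose interior contains $\sum e_L$. This cone is $\sigma$: modulo affine functions, the height functions inducing the same subdivision as $\sum e_L$ are the positive combinations of the $e_L$.

By (T2) and Theorem \ref{thm:CL}, every fan supported on $\trop M(3,8)$ induces a subdivision, possibly trivial, of each M\"obius--Kantor cone.

\subsection{Resolutions}\label{sec:resolutions}

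Suppose that $M(r,n)$ is sch\"on and that $\oM(r,n)$ is the compactification associated with a fan $\cS$. Each unimodular refinement $\Sigma$ of $\cS$ then gives a resolution $\wM_\Sigma\to\oM(r,n)$. We call these the \emph{toric resolutions}. They can exist only if $\oM(r,n)$ with its boundary is log canonical \cite[Theorem 1.4]{Tev}.

One can always find a projective unimodular refinement which leaves the unimodular cones unchanged \cite[Theorem 11.1.9]{CLS}. In particular, $\oM(3,8)$ has projective toric resolutions whose fans contain the M\"obius--Kantor cones.

\begin{remark}
Any projective small resolution of $\oM(3,8)$, should one exist, is of this kind. It equals $\Proj\bigoplus\cO(mD)$ for a Weil divisor $D$. Since $M(3,8)$ is open in affine space and the $D_\rho$ are irreducible, we may take $D=\sum a_\rho D_\rho$. By (T2) the resolution then comes from a refinement of $\cS$ without new rays, and such a refinement cannot subdivide a simplicial cone.
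\end{remark}

\section{Deletion construction}

\subsection{Good subvarieties}

\begin{definition}
The \emph{elementary} $k$-schemes form the smallest class such that
\begin{enumerate}
\item $\Spec k'$ is elementary for every finite extension $k'/k$;
\item if $V$ is elementary, so is $V\times\Gm$;
\item if $V$ is elementary and $D\subset V$ is an elementary closed subscheme of codimension one, then $V\setminus D$ is elementary.
\end{enumerate}
\end{definition}

An elementary scheme is a dense open subset of an affine space over a finite extension $k'$ of $k$. We call the elements of $k'$ its \emph{constants}.

\begin{definition}
A closed subscheme $Y\subset T$ is \emph{good} if each nonempty $\init_wY$ is elementary, and each unit on it is a constant times a character of $T$.
\end{definition}

The empty scheme and all closed points of $T$ are good. If $Y$ is good, so is $Y\times\Gm$. A nonempty good scheme is smooth, irreducible and sch\"on, but it need not be geometrically irreducible.

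\begin{lemma}\label{lem:del}
Let $Y\subset T$ be good and let $f\in\cO(Y)$. If the zero scheme $D$ of $f$ is good in $T$, then $Y\setminus D$, embedded in $T\times\Gm$ by $f$, is good.
\end{lemma}

\begin{proof}
We may assume $f\neq0$. Fix $(w,c)\in N\times\bZ$. If $\init_wY$ is empty there is nothing to prove. Otherwise the closure $\mathcal Y$ of $t^{-w}Y$ is smooth over $k[t]_{(t)}$, with irreducible fibers. The function induced by $f$ on the generic fiber can thus be written $t^eg$, where $g$ is regular on $\mathcal Y$ and its restriction $\bar g$ to $\init_wY$ is nonzero. The zero scheme of $g$ is flat, so $\init_wD$ is the zero scheme of $\bar g$.

Let $z$ be the coordinate on $\Gm$. Consider the hypersurface in $\mathcal Y\times\Gm$ given by $z=t^{e-c}g$ if $c\le e$, and by $g=t^{c-e}z$ if $c>e$. It is flat, since its equation is nonzero modulo $t$. Hence
\[
\init_{(w,c)}(Y\setminus D)\cong
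\begin{cases}
\emptyset, & c<e,\\
\init_wY\setminus\init_wD, & c=e,\\
\init_wD\times\Gm, & c>e.
\end{cases}
\]
These schemes are empty or elementary. In the middle case $\init_wD$ is empty or integral, so the units are generated by those of $\init_wY$ and by $\bar g=z$. In the last case they are generated by those of $\init_wD$ and by $z$.
\end{proof}

Taking $D=\emptyset$, we see that the graph of a unit on a good scheme is good.

\begin{corollary}\label{cor:arr}
Let $Y\subset T$ be good, and let $D_i$ be the zero scheme of $f_i\in\cO(Y)$, for $1\le i\le m$. If every scheme-theoretic intersection of some of the $D_i$ is good in $T$, then $Y\setminus\bigcup D_i$, embedded in $T\times\Gm^m$ by the $f_i$, is good.
\end{corollary}

\begin{proof}
By induction on $m$, the complements of $D_1\cup\dots\cup D_{m-1}$ in $Y$ and in $D_m$ are good. Apply Lemma \ref{lem:del}.
\end{proof}

Suppose $Y\subset T$ is good and geometrically irreducible. Then $\Lambda$ surjects onto the lattice $\cO(Y)^*/k^*$, so $Y$ lies in a translate of a subtorus which is a copy of its intrinsic torus. Hence $Y$ remains good under any closed embedding in a torus whose characters generate $\cO(Y)^*/k^*$, and we may simply call $Y$ good. We say that $Z\subset Y$ is \emph{good in $Y$} if it is good in such a torus. A geometrically irreducible good variety $Z\subset Y$ is good in $Y$ exactly when every unit on $Z$ extends to a unit on $Y$.

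A \emph{tower} over $Y$ is obtained by repeatedly replacing a variety $V$ by the complement in $V\times\bA^1$ of one or more disjoint sections. By Corollary \ref{cor:arr}, a tower over a good variety is good. Its units are generated by those of $Y$ and the equations of the sections. Likewise, the complement in $\Gm$ of finitely many closed points is good.

\subsection{Statement}

\begin{theorem}\label{thm:good}
If $\sqrt{-3}\notin k$, then $M(3,8)$ is good over $k$. For $n=6,7$, the variety $M(3,n)$ is good over every field of characteristic zero.
\end{theorem}

The second statement recovers the quasilinearity results of \cite{Sch2,Sch3}.

\subsection{Proof of Theorem \ref{thm:good}}

\subsubsection{Setup}\label{sec:setup}

For a finite set $S$, let $M_S\cong M_{0,|S|+1}$ be the space of distinct points $(x_i)_{i\in S}$ of $\bA^1$, modulo affine maps. It is a tower over a point, and its units are generated by ratios of differences $x_i-x_j$. Put $U=\bA^1\setminus\{0,1\}$.

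Let $S=\{1,\dots,n-2\}$ and $Y_0=M_S\times M_S$. Place the last two of the $n$ points at $(0,1,0)$ and $(0,0,1)$, and write the others as $(1,x_i,y_i)$. This identifies $M(3,n)$ with the complement in $Y_0$ of the divisors
\[
Q_I=\{x|_I=y|_I \text{ in } M_I\}=\{\det(1,x_i,y_i)_{i\in I}=0\},\qquad I\subset S,\ |I|=3.
\]
Each $Q_I$ contains the diagonal $\Delta\subset Y_0$.

A \emph{linear space} $\cL$ on $S$ is a collection of subsets of size at least three, called lines, any two of which share at most one point. Put
\[
F_\cL=\{(x,y)\in Y_0 \mid x|_L=y|_L\text{ in }M_L\text{ for all }L\in\cL\}.
\]
If two subsets share two points, their equations together generate the equations of their union, because the differences $x_i-x_j$ and $y_i-y_j$ are units. So every scheme-theoretic intersection of the $Q_I$ is some $F_\cL$.

We first study when $F_\cL$ is good in $Y_0$. If a point $i$ lies on no line, then $F_\cL$ is a tower over the corresponding scheme for $S\setminus i$, and the equations of the sections are differences. We may therefore discard such points. Linear spaces with at most one line give $Y_0$ or $\Delta$, which are good in $Y_0$. Since $|S|\le6$, the remaining linear spaces are the following.
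\begin{enumerate}
\item Two lines through a point, of sizes $3,3$ or $4,3$.
\item Two disjoint lines of size three.
\item The \emph{triangle} $\{1',2,3\},\{1,2',3\},\{1,2,3'\}$.
\item The \emph{quadrilateral}, which is a triangle together with $\{1',2',3'\}$.
\end{enumerate}
For $n\le7$ only the first occurs. In Steps 1--3 we present $F_\cL$ as the complement of some divisors in a good variety. In each case the units of that variety and the equations of the divisors restrict to units coming from $Y_0$. So it suffices to verify the hypothesis of Corollary \ref{cor:arr}.

\subsubsection{Step 1: two lines through a point}

Let the lines be $\{0\}\cup J$ and $\{0,j,j'\}$, with $|J|\in\{2,3\}$. Normalize
\begin{gather*}
x_0=y_0=0,\qquad x_i=y_i=a_i\quad (i\in J),\\
(x_j,x_{j'})=(s,vs),\qquad (y_j,y_{j'})=(s',vs'),
\end{gather*}
with one of the $a_i$ equal to $1$. Let $B=M_{\{0\}\cup J}\times U$, with coordinates $(a,v)$. Then $F_\cL$ is the complement in $B\times\Gm^2$ of the divisors $s=a_i$, $vs=a_i$, $s'=a_i$ and $vs'=a_i$.

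At most two of the equations involving $s$ can hold together. They are then $s=a_i$ and $vs=a_l$ with $i\ne l$, and they cut out the graph of a unit over $E_{il}=\{v=a_l/a_i\}\subset B$. The same holds for $s'$. Every nonempty intersection is thus obtained from $B$, from some $E_{il}$, or from an intersection of two of these, by taking graphs of units and products with $\Gm$.

The divisor $E_{il}\cong M_{\{0\}\cup J}$ is good in $B$. Two distinct such divisors are disjoint if their first indices agree or their second indices agree. Since $|J|\le3$, two cases remain.
\begin{enumerate}
\item On $E_{il}\cap E_{li}$ we have $v=-1$ and $a_l=-a_i$. This is a point if $|J|=2$. If $J=\{i,l,h\}$, it is the curve $\bA^1\setminus\{0,\pm1\}$ with coordinate $a_h/a_i$.
\item On $E_{il}\cap E_{lh}$, with $h\neq i$, we have $(a_i:a_l:a_h)=(1:v:v^2)$. This is the curve $\bA^1\setminus\{0,\pm1\}$ with coordinate $v$, and $v+1=(a_h-a_i)/(a_l-a_i)$.
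\end{enumerate}
In both cases all units extend to $B$. Hence $F_\cL$ is good in $Y_0$.

\subsubsection{Step 2: two disjoint lines}

Let the lines be $\{1,2,3\}$ and $\{4,5,6\}$. Normalize $x_i=y_i=a_i$ for $i\le3$, where $(a_1,a_2,a_3)=(0,1,u)$, and write
\[
(x_4,x_5,x_6)=(z,z+s,z+vs),\qquad (y_4,y_5,y_6)=(z',z'+s',z'+vs').
\]
Let $B$ be the tower over $U^2\ni(u,v)$ defined by $z,z'\notin\{a_1,a_2,a_3\}$. Then $F_\cL$ is the complement in $B\times\Gm^2$ of the divisors $s=a_i-z$ and $vs=a_i-z$, and of their analogues for $s',z'$. As in Step 1, we need only consider
\[
E_{il}=\{v(a_i-z)=a_l-z\}\subset B\qquad(i\neq l),
\]
its analogue $E'_{il}$ for $z'$, and the intersections $E_{il}\cap E'_{i'l'}$.

On $E_{il}$ we have $z=(a_l-va_i)/(1-v)$. The functions $z-a_i$ and $z-a_l$ become units on $U^2$. For the third index $h$,
\[
z-a_h=\frac{a_h-a_i}{1-v}\,(v-\gamma(u)),\qquad \gamma(u)=\frac{a_l-a_h}{a_i-a_h},
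\]
and $\gamma$ is one of the six automorphisms of $U$. Let $\Gamma_\gamma\subset U^2$ be its graph, which is good in $U^2$. Then $E_{il}$ is a tower over $U^2\setminus\Gamma_\gamma$, and $E_{il}\cap E'_{i'l'}\cong U^2\setminus(\Gamma_\gamma\cup\Gamma_{\gamma'})$. The equations of the deleted graphs are restrictions of units on $B$.

For $\gamma\ne\gamma'$, the scheme $\Gamma_\gamma\cap\Gamma_{\gamma'}$ is the fixed scheme of $\gamma^{-1}\gamma'$ on $U$. For an involution it is one of the reduced points $-1$, $2$, $1/2$. For an element of order three it is defined by $u^2-u+1$, and is a single closed point because $\sqrt{-3}\notin k$. By Corollary \ref{cor:arr}, all the schemes in question are good in $B$. Hence $F_\cL$ is good in $Y_0$.

\subsubsection{Step 3: the triangle}

A point of $M_S$ can be written uniquely as
\[
(x_1,x_2,x_3,x_{1'},x_{2'},x_{3'})=\Bigl(0,\,1,\,p,\,\frac{p-a}{1-a},\,\frac pb,\,c\Bigr),\qquad a,b,c,p\in U.
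\]
Here $a,b,c$ are coordinates on $M_{1'23}$, $M_{12'3}$, $M_{123'}$. So $F_\cL$ is open in $U^5$, with coordinates $(a,b,c,p,q)$, where $y$ is given by the same formula with $q$ in place of $p$. Permuting $1,2,3$ gives an action of the symmetric group on $U^5$ and on $U^3\ni(a,b,c)$.

Differences within a line are units on $U^5$. The other six differences of the $x$'s are, up to units,
\begin{align*}
x_1-x_{1'}&:\ p-a, & x_{2'}-x_{3'}&:\ p-bc,\\
x_2-x_{2'}&:\ p-b, & x_{1'}-x_{3'}&:\ (1-p)-(1-a)(1-c),\\
x_3-x_{3'}&:\ p-c, & x_{1'}-x_{2'}&:\ p(a+b-1)-ab.
\end{align*}
Put $m=(1-a)(1-c)-(1-bc)$, and define surfaces in $U^3$ by
\[
E_1=\{b=c\},\qquad H_1=\{bc=1\},\qquad K_1=\{a=bc\},\qquad W=\{m=0\}.
\]
Up to symmetry, the following table lists every nonempty intersection of the six divisors. Each determines $p$ and is the graph of a unit over the indicated subscheme of $U^3$.
\[
\begin{array}{l|l}
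\text{coincidences} & \text{subscheme of }U^3\\ \hline
x_1=x_{1'} & U^3\\
x_2=x_{2'},\ x_3=x_{3'} & E_1\\
x_i=x_{i'}\text{ for all }i & E=\{a=b=c\}\\
x_{2'}=x_{3'} & U^3\setminus H_1\\
x_1=x_{1'},\ x_{2'}=x_{3'} & K_1\\
x_{1'}=x_{2'}=x_{3'} & W
\end{array}
\]
Any other combination forces two points of a line to coincide. In the fourth row, the equation of $H_1$ is the unit $p-1$.

The table shows that $E$ and $W$ are symmetric, and that $E_1,H_1,K_1$ are preserved by the transposition of $2$ and $3$. Write $E_i,H_i,K_i$ for their images under the symmetric group. For example,
\[
E_2=\{a=c\},\quad H_2=\{(1-a)(1-c)=1\},\quad K_2=\{1-b=(1-a)(1-c)\}.
\]

\begin{claim}\label{claim}
Each of $E,E_i,H_i,K_i,W$, and each intersection of two of them, is good in $U^3$. Moreover $W$ is disjoint from $E$, $H_i$ and $K_i$.
\end{claim}

\begin{proof}
The surfaces $E_1$ and $H_1$ project isomorphically to $U^2\ni(a,b)$. The surfaces $K_1$ and $W$ project isomorphically to the good variety $U^2\setminus\{bc=1\}$. On them, $1-bc$ equals $1-a$ and $(1-a)(1-c)$, respectively. So all four are good in $U^3$.

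The schemes $K_1\cap E_2$, $K_1\cap H_1$, $W\cap H_1$ and $W\cap K_1$ are empty, since their equations force $b=1$, $a=1$, $(1-a)(1-c)=0$ and $c=0$, respectively. Up to symmetry, the other intersections of two surfaces are the following curves, where $\phi=c^2-c+1$. Each is isomorphic to $U$, or to the complement in $U$ of the zeros of the polynomial in the last column.
\[
\begin{array}{l|l|l}
 & (a,b,c) & \text{additional unit}\\ \hline
E_1\cap E_2=E & (c,c,c) & \\
H_1\cap E_1 & (a,-1,-1) & \\
H_1\cap E_2 & (c,1/c,c) & \\
H_1\cap H_2 & (c/(c-1),1/c,c) & \\
K_1\cap E_1 & (c^2,c,c) & c+1=(1-a)/(1-c)\\
K_2\cap H_1 & ((c+1)/c,1/c,c) & c+1=ac\\
W\cap E_1 & (-c,c,c) & c+1=1-a\\
K_1\cap K_2 & (c^2/\phi,c/\phi,c) & \phi=c/b
\end{array}
\]
For the last row, note that $a=bc$ turns the equation of $K_2$ into $b\phi=c$, and that then $1-a=(1-c)/\phi$ and $1-b=(1-c)^2/\phi$. Since $\phi$ is irreducible over $k$, in every row all units extend to $U^3$. Finally, $E$ is contained in each $E_i$, meets $H_1$ in the point $(-1,-1,-1)$, and misses $K_1$ and $W$.
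\end{proof}

An intersection of the twelve divisors in $U^5$, six for $x$ and six for $y$, lies over the intersection of at most two of the subschemes in the first table. It is obtained from that intersection by taking graphs of units or products with $U$. By Claim \ref{claim}, together with Corollary \ref{cor:arr} to delete the $H_i$, it is good in $U^5$. Hence $F_\cL$ is good in $Y_0$.

The same argument applies inside $W\times U^2$, and inside its subvariety $\{p=q\}$. There the only nonempty subschemes of $U^3$ which occur are $W$ and $W\cap E_i$. So
\[
G=F_\cL\cap\{m=0\}\qquad\text{and}\qquad G\cap\Delta=G\cap\{p=q\}
\]
are also good in $Y_0$.

We still need the restrictions of the $Q_I$ to $F_\cL$. We have $y=x+(q-p)\eta$, where $\eta=(0,0,1,\frac1{1-a},\frac1b,0)$. So the equation of $Q_I$ is $q-p$ times the determinant expressing collinearity of three of the points $(x_i-p\eta_i,\eta_i)$. These points are
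\[
(0,0),\quad(1,0),\quad(0,1),\quad\Bigl(\frac{-a}{1-a},\frac1{1-a}\Bigr),\quad\Bigl(0,\frac1b\Bigr),\quad(c,0).
\]
They are the vertices of a triangle together with one further point on each side. Every triple other than $\{1',2',3'\}$ has two points on a common side. Hence, up to a unit, the equation of $Q_I$ on $F_\cL$ is
\begin{equation}\label{eq:tri}
0\ \text{ if }I\in\cL,\qquad (q-p)m\ \text{ if }I=\{1',2',3'\},\qquad q-p\ \text{ otherwise.}
\end{equation}

\subsubsection{Step 4: deleting the $Q_I$}

Let $\cF$ consist of the $F_\cL$ with $\cL$ not a quadrilateral, together with the varieties $G$ and $G\cap\Delta$ of each triangle. We have shown that all members of $\cF$ are good in $Y_0$.

Call a pair $(F,I)$ \emph{exceptional} if $F$ is the scheme $F_\cL$ of a triangle and $I=\{1',2',3'\}$. By Section \ref{sec:setup} and \eqref{eq:tri}, we have $F\cap Q_I\in\cF$ for every nonexceptional pair. For an exceptional pair, $F\cap Q_I$ agrees with $G$ outside $\Delta$.

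For a set $\cT$ of triples, let $F[\cT]$ be the complement in $F$ of the $Q_I$ with $I\in\cT$, embedded using their equations. Suppose that $\cT\ne\emptyset$, so that $\Delta$ has been removed, or that $(F,I)$ is not exceptional. Then $Q_I$ cuts out on $F[\cT]$ the scheme $F'[\cT]$, for some $F'\in\cF$ contained in $Q_I$. By Lemma \ref{lem:del}, $F[\cT\cup\{I\}]$ is good whenever $F[\cT]$ and $F'[\cT]$ are.

In particular $F[\{I\}]$ is good for every nonexceptional pair. Now fix triples $I_1,I_2$ sharing two points. Given $F\in\cF$, one of $(F,I_1)$ and $(F,I_2)$ is not exceptional, say the first. Let $F'\subset Q_{I_2}$ be as above. Then $(F',I_1)$ is not exceptional either. For if $F'$ is the scheme of a triangle, then $I_2$ is one of its sides, and a side contains only one of $1',2',3'$. Hence $F[\{I_1,I_2\}]$ is good for every $F\in\cF$.

Adding the remaining triples one at a time, we find that $F[\cT]$ is good for all $F\in\cF$ and all $\cT\supset\{I_1,I_2\}$. Take $F=Y_0$ and let $\cT$ be the set of all triples. This proves Theorem \ref{thm:good}. \qed

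\subsection{Cohomology of the interior}

\begin{corollary}\label{cor:pure}
For every $i$, the group $H^i(M(3,8),\bZ)$ is torsion-free and pure of Hodge type $(i,i)$.
\end{corollary}

\begin{proof}
We show this for the complex points of any elementary real scheme. The property passes to $V\times\Gm$ by the K\"unneth formula. If $V$ and $D$ have it, the Gysin map $H^{i-2}(D)(-1)\to H^i(V)$ vanishes, since the weights differ and the target is torsion-free. So $H^i(V\setminus D)$ is an extension of $H^{i-1}(D)(-1)$ by $H^i(V)$.
\end{proof}

\begin{remark}
Inclusion--exclusion over the schemes in Steps 1--3 gives $1116480$ for the top Betti number of $M(3,8)$. This agrees with the number obtained from point counts in \cite{KL}, and serves as a check on the tables.
\end{remark}

\section{Intersection theory of resolutions}\label{sec:res}

Let $\Sigma$ be a unimodular fan supported on $\trop M(3,8)$, and let $\sigma$ be a M\"obius--Kantor cone. For a cone $\tau\in\Sigma$ contained in $\sigma$, let $f(\tau)$ be the dimension of the smallest face of $\sigma$ containing $\tau$. Put
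\[
\ell_\sigma(q)=\sum_{\tau\in\Sigma,\ \tau\subset\sigma}(-1)^{8-f(\tau)}(q-1)^{f(\tau)-\dim\tau}.
\]
This is Stanley's local $h$-polynomial of the subdivision of $\sigma$, and its coefficients are nonnegative \cite{Sta}. It vanishes if $\sigma\in\Sigma$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be any unimodular fan supported on $\trop M(3,8)$.
\begin{enumerate}
\item The map $R(\Sigma)\to A^*(\wM_\Sigma)$ is injective. Its image is the subring fixed by complex conjugation.
\item Its cokernel is free, and its rank in degree $j$ is the coefficient of $q^j$ in $\sum_\sigma\ell_\sigma(q)$, summed over the $840$ M\"obius--Kantor cones. Thus Keel's presentation holds if and only if every $\ell_\sigma$ vanishes. In particular, if $\Sigma$ contains the M\"obius--Kantor cones, then the $D_\rho$ are irreducible and
\[
A^*(\wM_\Sigma)=\frac{\bZ[D_\rho]}{\text{linear and multiplicative relations}}.
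\]
\item The group $A^*(\wM_\Sigma)$ is free, and is generated by the components of the closed strata. The cycle class map $A^*(\wM_\Sigma)\to H^*(\wM_\Sigma,\bZ)$ is an isomorphism.
\item Over any field $k$ of characteristic zero with $\sqrt{-3}\notin k$, we have $R(\Sigma)\cong A^*(\wM_{\Sigma,k})$.
\end{enumerate}
\end{theorem}

\subsection{General results}

Throughout this subsection, $Y\subset T$ is a nonempty good scheme over $k$, and $\Sigma$ is a fan supported on $\trop Y$. By (T2), each stratum $Y_\tau$ is smooth and irreducible, and $Y_\tau\times T_\tau$ is elementary. Every unit on $Y_\tau$ is a constant times a character in $\tau^\perp$.

\subsubsection{Chow groups of strata}

We write $CH^j(-,1)$ for Bloch's higher Chow groups, and use their localization sequence \cite{Blo,Lev}. For $V$ smooth, $CH^1(V,1)=\cO(V)^*$.

\begin{lemma}\label{lem:van}
Let $V$ be the base change of a stratum $Y_\tau$ to any extension of $k$. Then $A^j(V)=0$ for $j\ge1$, and $CH^j(V,1)=0$ for $j\ge2$.
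\end{lemma}

\begin{proof}
Since $Y_\tau$ is a retract of $Y_\tau\times T_\tau$, it suffices to treat base changes of elementary schemes. The first statement holds for open subsets of affine space. The second holds for fields, and is preserved by multiplying by $\bA^1$. It passes from $V$ to $V\setminus D$ by the exact sequence
\[
CH^j(V,1)\to CH^j(V\setminus D,1)\to A^{j-1}(D).
\]
This also covers $V\times\Gm=(V\times\bA^1)\setminus(V\times0)$.
\end{proof}

\subsubsection{Generators and relations}

\begin{proposition}\label{prop:pres}
Over any extension of $k$, the group $A_j(\oY)$ is the free abelian group on the components of the $j$-dimensional closed strata, modulo the divisors of units on the components of the $(j+1)$-dimensional open strata. Over $k$ itself, it is generated by the classes $[\oY_\tau]$ of dimension $j$, subject to the relations
\begin{equation}\label{eq:rel}
\sum_{\tau\succ\upsilon}\langle m,n_{\tau/\upsilon}\rangle\,[\oY_\tau]=0\qquad(\dim\oY_\upsilon=j+1,\ m\in\upsilon^\perp\cap\Lambda),
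\end{equation}
where $n_{\tau/\upsilon}$ is the primitive generator of $\tau$ modulo $\upsilon$. If $\Sigma$ is unimodular, the pullback $A^*(X(\Sigma))\to A^*(\oY)$ is an isomorphism over $k$.
\end{proposition}

\begin{proof}
Let $X_i$ be the union of the strata of dimension at most $i$. The group $A_j(X_j)$ is free on the stated generators. For $i>j$, localization gives an exact sequence
\[
\bigoplus CH^{i-j}(Y_\tau,1)\to A_j(X_{i-1})\to A_j(X_i)\to\bigoplus A^{i-j}(Y_\tau),
\]
where the sums are over the $i$-dimensional strata. By Lemma \ref{lem:van} the last term vanishes, and so does the first unless $i=j+1$. In that case the first map sends a unit to its divisor. This proves the first statement.

Over $k$, the strata are irreducible and their units are constants times characters. Constants have no divisor. By (T2), the divisor of the character $m$ on $\oY_\upsilon$ is the left side of \eqref{eq:rel}. The Chow groups of $X(\Sigma)$ have the same presentation in terms of orbit closures \cite{FS}. For $\Sigma$ unimodular, (T2) shows that the orbit closure of $\tau$ pulls back to $[\oY_\tau]$.
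\end{proof}

\subsubsection{Comparison of real and complex Chow rings}

\begin{proposition}\label{prop:desc}
Suppose $k=\bR$ and $\Sigma$ is unimodular, and let $X=\oY_\tau$ be geometrically connected. Then $A^*(X_\bC)$ is free, is generated by components of closed strata, and maps isomorphically to $H^*(X_\bC,\bZ)$. The map $A^*(X)\to A^*(X_\bC)$ is an isomorphism onto the subring fixed by conjugation.
\end{proposition}

\begin{proof}
Generation by strata follows from Lemma \ref{lem:van}. The variety $X\times X$ is stratified by the connected components of the products of two strata. After multiplying by a torus, each is an open subset of an affine space over $\bR$ or $\bC$. So the closures of these components generate $A_*(X\times X)$.

Such a closure is either a product of two real subvarieties, or the transfer $\tr$ of a product of two subvarieties of $X_\bC$. The class of the diagonal therefore has the form
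\[
\delta=\sum a_i\times b_i+\sum\tr(a_j'\times b_j'),\qquad a_i,b_i\in A^*(X),\quad a_j',b_j'\in A^*(X_\bC).
\]
Over $\bC$ this is a sum of exterior products. By \cite[Theorem 2.1]{ES}, a smooth complete variety whose diagonal has this form has free Chow groups, which are isomorphic to its integral cohomology.

For $z\in A^*(X_\bC)$ put
\[
\psi(z)=\sum\deg(z\cdot a_i)\,b_i+\sum\deg(z\cdot a_j')\tr(b_j')\in A^*(X).
\]
Since $\delta$ acts as the identity, $\psi(z_\bC)=z$ for all $z\in A^*(X)$. This proves injectivity. If $z\in A^*(X_\bC)$ is fixed by conjugation, then $\deg(z\cdot\overline{a_j'})=\deg(z\cdot a_j')$. Since $\tr(b_j')_\bC=b_j'+\overline{b_j'}$, we get $\psi(z)_\bC=\delta_*z=z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $Y=M(3,8)$. Part (4) follows from Theorem \ref{thm:good} and Proposition \ref{prop:pres}. Parts (1) and (3) then follow from Proposition \ref{prop:desc}. The invariants form a saturated subgroup, so the cokernel in (2) is free. Its rank is that of the anti-invariant part of $A^*(\wM_\Sigma)$, which we now compute.

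\subsubsection{An additive invariant}

For a real variety $V$, let $e_{ij}$ be the dimension of the subspace of $\mathrm{Gr}^W_{2j}H^i_c(V(\bC),\bQ)$ on which conjugation acts by $(-1)^{j+1}$. Put
\[
e(V)=\sum_{i,j}(-1)^ie_{ij}q^j.
\]
Then $e$ is additive over stratifications, $e(V\times\Gm)=(q-1)e(V)$, and $e(\Spec\bC)=1$. For $X$ as in Proposition \ref{prop:desc}, the coefficient of $q^j$ in $e(X)$ is the rank of the anti-invariant part of $A^j(X_\bC)$.

\subsubsection{Fans containing the M\"obius--Kantor cones}

Let $\Sigma_0$ be a unimodular fan containing these cones; one exists by Section \ref{sec:resolutions}. If $\tau\in\Sigma_0$ is one of them, then $\oY_\tau=\Spec\bC$ and $e(\oY_\tau)=1$.

By Theorem \ref{thm:CL}, every other stratum is geometrically irreducible. For any other $\tau$, the complex Chow groups of $\oY_\tau$ in positive dimension are therefore generated by real classes. The group of zero-cycles is $\bZ$ by Proposition \ref{prop:desc}. So conjugation acts trivially, and $e(\oY_\tau)=0$.

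M\"obius inversion in the simplicial fan $\Sigma_0$ now shows that $e(Y_\tau)$ is $(-1)^{8-\dim\tau}$ times the number of M\"obius--Kantor cones containing $\tau$. By (T2), for every $w$ we obtain
\begin{equation}\label{eq:e}
e(\init_wY)=\sum_{\sigma\ni w}(-1)^{8-f_\sigma(w)}(q-1)^{f_\sigma(w)},
\end{equation}
where $f_\sigma(w)$ is the dimension of the smallest face of $\sigma$ containing $w$.

\subsubsection{Arbitrary fans}

Formula \eqref{eq:e} does not involve $\Sigma_0$. For a cone $\tau$ of an arbitrary unimodular fan $\Sigma$, and $w$ in its relative interior, (T2) gives $e(Y_\tau)=e(\init_wY)/(q-1)^{\dim\tau}$. Summing over $\tau$, we find $e(\wM_\Sigma)=\sum_\sigma\ell_\sigma(q)$. This proves part (2), and completes the proof of the theorem. \qed

\begin{remark}
Blowing up one pair $P,\overline P$ gives $\ell_\sigma=q+\dots+q^7$. So the condition in part (2) cannot be dropped.
\end{remark}

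\section{Intersection theory of $\oM(3,8)$}\label{sec:sing}

Here $A^*$ denotes the operational Chow ring, and $\oY_\tau$ denotes a closed stratum of $\oM(3,8)$ or of its resolution. A \emph{Minkowski weight} is an integer-valued function on the cones of a given dimension which satisfies the relations \eqref{eq:rel}.

\begin{theorem}\label{thm:sing}
Let $j\ge1$.
\begin{enumerate}
\item The group $A_j(\oM(3,8))$ is generated by the $j$-dimensional closed strata, subject only to the relations \eqref{eq:rel}.
\item The map $\alpha\mapsto(\deg(\alpha\cap[\oY_\tau]))_\tau$ identifies $A^j(\oM(3,8))$ with the group of Minkowski weights on the $(8-j)$-dimensional cones of $\cS$.
\item Let $\pi:\wM_\Sigma\to\oM(3,8)$ be a toric resolution whose fan contains the M\"obius--Kantor cones. Then $\pi^*$ embeds $A^*(\oM(3,8))$ as a subring of $R(\Sigma)$. A class $\alpha\in R^j(\Sigma)$ lies in this subring if and only if the following holds. For $\tau'\in\Sigma$ of dimension $8-j$, the number $\deg(\alpha\cdot[\oY_{\tau'}])$ depends only on the smallest cone $\tau\in\cS$ containing $\tau'$, and is zero if $\dim\tau>\dim\tau'$.
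\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:sing}}

\subsubsection{Chow groups}

By Theorem \ref{thm:CL}, all strata of positive dimension are irreducible over $\bC$. Let $u$ be a complex unit on a stratum $Y_\upsilon$ of dimension $j+1$. Its divisor on the normal complete variety $\oY_\upsilon$ is supported on strata of dimension $j\geq1$, so is fixed by conjugation. Hence $\bar u/u$ is a constant of absolute value one, and a constant multiple of $u$ is real. By Theorem \ref{thm:good} over $\bR$, the unit $u$ is a constant times a character. Part (1) now follows from Proposition \ref{prop:pres}.

\subsubsection{Duality}

Recall that the \emph{linear schemes} of \cite{Tot} include affine spaces, complements of linear schemes in affine space, and schemes stratified by linear schemes. By induction, each complex component of an elementary real scheme is the complement of a linear scheme in an affine space. So $\oM(3,8)\times\Gm^8$ is linear.

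For a linear scheme $X$, the K\"unneth map $A_*(X)\otimes A_*(Z)\to A_*(X\times Z)$ is an isomorphism for all $Z$ \cite[Proposition 1]{Tot}. Multiplying by $\Gm$ only shifts Chow groups, so $X=\oM(3,8)$ has the same property. For complete $X$, this property implies $A^j(X)\cong\Hom(A_j(X),\bZ)$ \cite{FMSS}, \cite[proof of Theorem 2]{Tot}. This gives part (2).

\subsubsection{The subring}

The same duality holds on $\wM_\Sigma$, and under it $\pi^*$ is the dual of $\pi_*$. We have $\pi_*[\oY_{\tau'}]=[\oY_\tau]$ if $\dim\tau'=\dim\tau$, and $\pi_*[\oY_{\tau'}]=0$ otherwise. So $\pi^*$ is injective, and its image satisfies the condition in (3).

Conversely, a class satisfying that condition defines a function on the $(8-j)$-dimensional cones of $\cS$. Each relation \eqref{eq:rel} for $\upsilon\in\cS$ is the pushforward of the relation for a cone of $\Sigma$ contained in $\upsilon$ and of the same dimension. So this function is a Minkowski weight, and the class is its pullback. Theorem \ref{thm:main} completes the proof. \qed

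\section{Nine or more hyperplanes}\label{sec:nine}

\begin{theorem}\label{thm:nine}
Let $3\le r\le n-3$ and $n\ge9$. For every fan $\Sigma$ supported on $\trop M(r,n)$, one of the boundary divisors $D_\rho$ is reducible. Keel's presentation holds for no $\Sigma$, even with rational coefficients.
\end{theorem}

\begin{corollary}\label{cor:range}
Let $3\le r\le n-3$.
\begin{enumerate}
\item The space $\oM(r,n)$ has a toric resolution for which Keel's presentation holds if and only if $(r,n)$ is one of $(3,6)$, $(3,7)$, $(4,7)$, $(3,8)$, $(5,8)$.
\item Suppose $(r,n)\ne(4,8)$. Then Keel's presentation holds for some fan supported on $\trop M(r,n)$ if and only if $n\le8$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $n\le7$, toric resolutions exist by \cite{Lux,Cor}, and the presentation holds by \cite{Sch2,Sch3}, or by Theorem \ref{thm:good} and Proposition \ref{prop:pres}. For $(3,8)$ use Theorem \ref{thm:main}. The cases $(4,7)$ and $(5,8)$ follow by duality. For $n\ge9$ use Theorem \ref{thm:nine}. Finally, $\oM(4,8)$ is not log canonical \cite[Theorem 1.5]{KT}, so it has no toric resolution.
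\end{proof}

\subsection{Proof of Theorem \ref{thm:nine}}

We show that with a ninth point, some ray of $\Sigma$ must lie over the interior of a M\"obius--Kantor cone. Keep the notation of Section \ref{sec:MK}, and put $w_0=\sum e_L$.

\subsubsection{Concurrency of the diagonals}

Let $C\subset M^+$ be the locus where the four diagonals are concurrent. Near $P$ it is defined by two equations, which say that the third and fourth diagonals pass through the intersection of the first two. Their differentials are independent, since each of these two diagonals can be moved off that point separately. So $C$ is smooth at $P$. In the coordinates $z_L$, its tangent space is a subspace $\Theta\subset\bC^8$ of codimension two.

\begin{lemma}\label{lem:theta}
The subspace $\Theta$ meets $(\bC^*)^8$. Every one-parameter group of diagonal matrices preserving $\Theta$ consists of scalars.
\end{lemma}

\begin{proof}
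The group $\Gamma=SL_2(\bF_3)$ acts on $M^+$. It has no subgroup of index two, so it fixes $P$. It acts on the cotangent space by monomial matrices, transitively on the eight coordinates, and it preserves the two-dimensional annihilator $\Theta^\perp$.

If $\Theta$ lay in a coordinate hyperplane, then $\Theta^\perp$ would contain one $dz_L$, and hence all eight. This proves the first statement.

By transitivity, every coordinate occurs in some element of $\Theta^\perp$. If a nonscalar diagonal group preserves $\Theta^\perp$, it follows that $\Theta^\perp$ is spanned by two vectors with complementary supports. These are the two minimal supports of nonzero elements of $\Theta^\perp$. So $\Gamma$ permutes them transitively, and has a subgroup of index two. This is a contradiction.
\end{proof}

\subsubsection{A degeneration which forces concurrency}

By duality, assume $2r\le n$. Then either $r=3$, or $r\ge4$ and $n-r\ge5$. So forgetful and restriction maps give a surjection from $M(r,n)$ to $M(r_0,9)$, with $r_0=3$ or $4$. Compose it with the map to $M(3,8)$ which forgets the ninth point if $r_0=3$, and projects from it if $r_0=4$. Call the composite $\pi$. It is induced by a homomorphism of tori.

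\begin{lemma}\label{lem:force}
There is a rational point $w\in\trop M(r,n)$ with $\pi(w)=w_0$, such that some irreducible component of $\init_wM(r,n)$ maps dominantly onto the subvariety $\{P\}\times(\Theta\cap(\bC^*)^8)$ of \eqref{eq:MK}.
\end{lemma}

\begin{proof}
Choose $\theta\in\Theta$ generic over $\overline\bQ$, and a formal arc in $C$ through $P$ with tangent vector $\theta$. Represent it by eight vectors $v_i\in\bC[[t]]^3$, and let $o\in\bC[[t]]^3$ represent the common point of the diagonals.

If $r_0=3$, take $o$ as the ninth point. Call the four triples formed by $o$ and a diagonal \emph{auxiliary}.

If $r_0=4$, take $(0,0,0,1)$ as the ninth point. On each diagonal $a$ choose a point $d_a$ distinct from $o$ modulo $t$. For $i\in a$ write $v_i=\alpha_io+\beta_id_a$, and lift $v_i$ to $(v_i,\beta_ic_a)$, where the $c_a\in\bC$ are general. The four lifted diagonals pass through $(o,0)$. Call the six unions of two diagonals \emph{auxiliary}. Any other quadruple of lifted points is independent modulo $t$. Indeed, it contains a point $i$ whose partner is absent and whose removal leaves a triple that is not a line. If $i\in a$, the coefficient of $c_a$ in the determinant is then nonzero.

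In both cases, perturb the matrix by $t^2$ times a general constant matrix. We obtain a Puiseux point of $M(r_0,9)$. Its auxiliary Pl\"ucker coordinates have valuation at least two, the eight coordinates corresponding to the lines $L$ have valuation one, and all others have valuation zero. Lift it to a Puiseux point $y$ of $M(r,n)$, and let $w$ be the valuation of $y$. Then $\pi(w)=w_0$, and the leading coefficient of $\pi(y)$ is $(P,\theta)$.

Now let $y'$ be any Puiseux point of valuation $w$. After scaling, its image in $M(r_0,9)$ is a matrix over the valuation ring $\cO$ whose minors have the valuations just listed. We claim that the diagonals of $\pi(y')$ are concurrent modulo $t^2$. For $r_0=3$ this is clear.

For $r_0=4$, work over the local ring $\cO/t^2$, and let $\lambda_a$ be the line spanned by the diagonal $a$. Any two of these lines span a plane $\Pi_{ab}$ and meet in a point. No three are coplanar modulo $t$, so $\Pi_{ac}\cap\Pi_{bc}=\lambda_c$. Hence $\lambda_c$ contains $\lambda_a\cap\lambda_b$, and all four lines pass through one point. Modulo $t$ this is not the ninth point, which lies on no $\lambda_a$. Projecting proves the claim.

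It follows that the leading coefficient of $\pi(y')$ lies in $\{P\}\times\Theta$ or in its conjugate. Take a component of $\init_wM(r,n)$ containing the leading coefficient of $y$. It is defined over $\overline\bQ$, and its image lies in $\{P\}\times\Theta$ and contains $(P,\theta)$. By the choice of $\theta$, the image is dense.
\end{proof}

\subsubsection{Completion of proof}

Write $Y=M(r,n)$, and let $\tau\in\Sigma$ contain $w$ in its relative interior. The scheme $\init_wY$ has pure dimension $\dim Y$, and its points lie in the preimage of $Y_\tau$ in $T$. By (T1), this preimage also has dimension $\dim Y$. So every component of $\init_wY$ is a component of the preimage, and is invariant under $T_\tau$.

By Lemma \ref{lem:force}, the torus $\pi(T_\tau)$ preserves $\{P\}\times(\Theta\cap(\bC^*)^8)$. By Lemma \ref{lem:theta}, it follows that $\pi(\tau)\subset\bR w_0$. Since $\pi(w)=w_0$, some ray $\rho$ of $\tau$ maps onto $\bR_{\ge0}w_0$.

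The pullback of the function $\zeta$ of Section \ref{sec:MK} is regular on $Y_\rho$. Each point of $Y_\rho$ is the limit of a Puiseux point with valuation in the interior of $\rho$, whose image under $\pi$ specializes to $P$ or $\overline P$. So $\zeta^2-\zeta+1$ vanishes at every point of $Y_\rho$. As $Y_\rho$ is nonempty and defined over $\bR$, both roots occur. Hence $D_\rho$ has a component $E$ with $\overline E\ne E$.

Finally, suppose that $\Sigma$ is unimodular and $\wM_\Sigma$ is smooth, and that a nonzero multiple $cE$ is linearly equivalent to a combination of the $D_{\rho'}$. The difference is the divisor of a unit on $M(r,n)$, and so of a character. Then the divisor $cE$ is fixed by conjugation, which is false. So $R^1(\Sigma)\to A^1(\wM_\Sigma)$ is not surjective, even rationally. \qed

\begin{remark}
Theorem \ref{thm:nine} concerns tropical compactifications and the ring generated by the $D_\rho$. It makes no claim about presentations which take the separate components of the $D_\rho$ as generators.
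\end{remark}

We have not been able to decide the one case left out of Corollary \ref{cor:range}(2).

\begin{question}
Is $M(4,8)$ good over $\bQ$, and does Keel's presentation hold for one of its tropical compactifications?
\end{question}

\begin{thebibliography}{BBRS}

\bibitem[AP]{AP} O.~Amini and M.~Piquerez, \emph{Homology of tropical fans}, arXiv:2105.01504.

\bibitem[BBRS]{BBRS} D.~Bendle, J.~B\"ohm, Y.~Ren, and B.~Schr\"oter, \emph{Parallel computation of tropical varieties, their positive part, and tropical Grassmannians}, arXiv:2003.13752.

\bibitem[Ber]{Ber} O.~Bergvall, \emph{Seven points in general linear position}, arXiv:2007.16014.

\bibitem[Blo]{Blo} S.~Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem[Bri]{Bri} M.~Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, Banach Center Publ. \textbf{36} (1996).

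\bibitem[Cor]{Cor} D.~Corey, \emph{Initial degenerations of Grassmannians}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:1708.03060.

\bibitem[CL]{CL} D.~Corey and D.~Luber, \emph{The Grassmannian of $3$-planes in $\bC^8$ is sch\"on}, Algebr. Comb. \textbf{6} (2023); arXiv:2206.14993.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[ES]{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\bP^2$}, J. Reine Angew. Math. \textbf{441} (1993).

\bibitem[FMSS]{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile, and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem[FS]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997).

\bibitem[HKT]{HKT} P.~Hacking, S.~Keel, and J.~Tevelev, \emph{Compactification of the moduli space of hyperplane arrangements}, J. Algebraic Geom. \textbf{15} (2006).

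\bibitem[HK]{HK} D.~Helm and E.~Katz, \emph{Monodromy filtrations and the topology of tropical varieties}, Canad. J. Math. \textbf{64} (2012).

\bibitem[Kap]{Kap} M.~Kapranov, \emph{Chow quotients of Grassmannians I}, Adv. Soviet Math. \textbf{16} (1993).

\bibitem[Kee]{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992).

\bibitem[KT]{KT} S.~Keel and J.~Tevelev, \emph{Geometry of Chow quotients of Grassmannians}, Duke Math. J. \textbf{134} (2006).

\bibitem[KL]{KL} A.~Kuhrs and A.~Lisitsyn, \emph{Positive geometry of oriented matroid strata}, arXiv:2611.32956.

\bibitem[Lev]{Lev} M.~Levine, \emph{Techniques of localization in the theory of algebraic cycles}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[Lux]{Lux} M.~Luxton, \emph{The log canonical compactification of the moduli space of six lines in $\bP^2$}, Ph.D. thesis, University of Texas at Austin, 2008.

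\bibitem[LQ]{LQ} M.~Luxton and Z.~Qu, \emph{Some results on tropical compactifications}, Trans. Amer. Math. Soc. \textbf{363} (2011); arXiv:0902.2009.

\bibitem[MS]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem[Sch1]{Sch1} N.~Schock, \emph{Intersection theory of the stable pair compactification of the moduli space of six lines in the plane}, Eur. J. Math. \textbf{8} (2022); arXiv:2009.06056.

\bibitem[Sch2]{Sch2} N.~Schock, \emph{Quasilinear tropical compactifications}, arXiv:2112.02062.

\bibitem[Sch3]{Sch3} N.~Schock, \emph{Geometry of tropical compactifications of moduli spaces}, Ph.D. thesis, University of Georgia, 2022.

\bibitem[Sta]{Sta} R.~Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc. \textbf{5} (1992).

\bibitem[Tev]{Tev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007).

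\bibitem[Tot]{Tot} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma \textbf{2} (2014).

\end{thebibliography}

\end{document}
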